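\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage[colorlinks]{hyperref}

\setlist[enumerate]{label={\upshape(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1:}}

\title{Harmonic Morphisms from $S^n$ onto $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

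\begin{document}

\begin{abstract}
A harmonic morphism pulls back local harmonic functions to harmonic functions. The closed manifolds that admit such a map to a surface, for some metric, are classified in dimension three. Above that, even the spheres were understood only in scattered dimensions. We prove that every sphere of dimension at least two, and every homotopy sphere of dimension at least five, has a smooth metric admitting a harmonic morphism onto $S^2$. The metrics come from a realization theorem for Lefschetz--Bott fibrations. We also construct such a fibration on the six-dimensional ball. It yields examples with prescribed homotopy type up to a bounded distance from the middle dimension.
\end{abstract}

\maketitle

\section{Introduction}

A smooth map $f\colon (M,g)\to(N,h)$ is a \emph{harmonic morphism} if $u\circ f$ is harmonic whenever $u$ is a harmonic function on an open subset of $N$. Fuglede \cite{Fug78} and Ishihara \cite{Ish79} identified these maps as the harmonic maps that are horizontally weakly conformal. When $N$ is a surface, the notion depends only on the conformal class of $h$, and the regular fibres are minimal submanifolds of codimension two \cite{BE81}. We refer to \cite{BW03} for the general theory.

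The defining equations are overdetermined, so it is natural to treat $g$ as one of the unknowns. Existence then becomes a problem about the smooth manifold $M$. Baird and Wood \cite{BW92} solved it in dimension three: a closed oriented $3$-manifold has a metric with a non-constant harmonic morphism to a surface exactly when it is a Seifert fibre space. Pantilie and Wood \cite{PW03} found topological obstructions in all dimensions for harmonic morphisms with one-dimensional fibres. For maps to surfaces there is no corresponding theory once $\dim M\geq4$.

\begin{question}\label{q:main}
Which closed manifolds admit a non-constant harmonic morphism to a surface for some Riemannian metric? In particular, which spheres do?
\end{question}

For $n\geq4$ the sphere $S^n$ does not fibre over a surface, so critical points cannot be avoided. Near a critical point, a harmonic morphism to a surface is severely constrained; in dimension four, for instance, it is closely tied to almost Hermitian geometry \cite{MV13}. We use the simplest holomorphic singularities.

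\begin{definition}\label{def:LB}
Let $M$ be a compact connected oriented manifold of dimension $n\geq3$, and let $S$ be a closed connected Riemann surface. A smooth surjection $f\colon M\to S$ is a \textbf{Lefschetz--Bott fibration} if its regular fibres are connected and every component $C$ of its critical set has the following property. There are a neighbourhood $U$ of $C$, a submersion $z\colon U\to\CC^r$ with $r\geq2$ and $z^{-1}(0)=C$, and a holomorphic coordinate $w$ on an open set containing $f(U)$, such that
\begin{equation}\label{eq:model}
 w\circ f=z_1^2+\dots+z_r^2\qquad\text{on }U.
\end{equation}
\end{definition}

No compatibility with the orientation of $M$ is required. The critical set has finitely many components, so there are finitely many critical values. The set of regular values is therefore connected, and all regular fibres are diffeomorphic.

Our first result answers Question~\ref{q:main} for spheres.

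\begin{theorem}\label{thm:spheres}
For every $n\geq2$ there are a smooth Riemannian metric $g$ on $S^n$ and a surjective harmonic morphism from $(S^n,g)$ to the round sphere $S^2$. The same holds for every homotopy sphere of dimension $n\geq5$.
\end{theorem}

\begin{remark}
The Hopf map settles the case $n=3$. Harmonic morphisms from $S^4$ with deformed metrics are due to Baird--Ratto \cite{BR92}, Baird--Ou \cite{BO97} and Burel \cite{Bur01}. A few further dimensions can be reached by composing such maps with the other Hopf constructions. These methods rely on symmetry and on norm-preserving multiplications. We know of no earlier construction that covers infinitely many $n$.
\end{remark}

The analytic part of the proof is a realization theorem, which reduces the search for harmonic morphisms to differential topology.

\begin{theorem}\label{thm:realization}
Let $f\colon M\to S$ be a Lefschetz--Bott fibration of a closed manifold. Then $f$ is a harmonic morphism for some smooth Riemannian metric on $M$.
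\end{theorem}

The idea of recovering a metric from an auxiliary form of complementary degree goes back to Calabi \cite{Cal69}. For submersions, Theorem~\ref{thm:realization} is a consequence of the minimality criterion of Rummler \cite{Rum79} and Sullivan \cite{Sul79} and of Moser's argument \cite{Mos65}. Our treatment of the singular fibres follows Gompf's construction of symplectic forms on Lefschetz fibrations \cite[Theorem~10.2.18]{GS99}. That construction needs a homologically essential fibre, which a sphere does not have. We avoid the hypothesis by using a form that is only relatively closed.

To go beyond spheres, we construct a Lefschetz--Bott fibration of the ball $D^6$ that is transverse to the boundary (Proposition~\ref{prop:ball}). It can be inserted along any submanifold whose complement fibres over the normal $5$-sphere.

\begin{theorem}\label{thm:books}
Let $M$ be a closed connected oriented manifold of the form
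\[
 M=(B\times D^6)\cup_{B\times S^5}E,
\]
where $B$ is closed and $\pi\colon E\to S^5$ is a smooth fibre bundle that restricts to the second projection on $\partial E=B\times S^5$. Then $M$ has a null-homotopic Lefschetz--Bott fibration over $S^2$. This map is a harmonic morphism for some metric on $M$.
\end{theorem}

In dimension three, the fundamental group already obstructs the existence of harmonic morphisms to surfaces. The next result shows that the low-dimensional homotopy type imposes no such restriction in high dimensions, even on null-homotopic maps.

\begin{corollary}\label{cor:examples}
Each of the following manifolds has a metric admitting a surjective, null-homotopic harmonic morphism onto $S^2$.
\begin{enumerate}
\item $\partial(Q\times D^6)$, for every compact connected oriented manifold $Q$.
\item For every finite connected simplicial complex $K$ of dimension $k$ and every $n\geq2k+6$, some closed $n$-manifold with an $(n-k)$-connected map to $K$.
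\item Every connected sum of manifolds $S^{a}\times S^{n-a}$ with $0<a<n$, when $n\geq11$, and every connected sum of copies of $S^1\times S^{n-1}$, when $n\geq7$.
\end{enumerate}
\end{corollary}

By contrast, a connected sum of two or more copies of $S^1\times S^2$ is not Seifert fibred. The corresponding sums of $S^1\times S^3$ have no achiral Lefschetz fibration over $S^2$; see \cite[Section~8.4]{GS99} and the extension by Funar \cite{Fun22}.

We do not answer the first half of Question~\ref{q:main} in general. In particular, we do not know whether every closed oriented manifold of large dimension admits such a harmonic morphism.

\section{Relatively closed forms and adapted metrics}
\label{sec:metrics}

This section proves Theorem~\ref{thm:realization}. We first encode the metric in a form of degree $n-2$. We then write this form down near the critical set, extend it over the singular fibres, and patch over the base.

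\subsection{The metric associated with a form}

Fix a positive area form $\Omega$ on $S$. The Hodge star on $1$-forms of $S$ is given by $*dx=dy$ and $*dy=-dx$ in a holomorphic coordinate $x+iy$.

Let $U$ be an oriented manifold of dimension $n\geq3$, let $f\colon U\to S$ be a submersion, and put $\cV=\ker df$. We call $\chi\in\Omega^{n-2}(U)$ \emph{positive} if $f^*\Omega\wedge\chi>0$. We call it \emph{relatively closed} if
\[
 f^*\alpha\wedge d\chi=0\qquad\text{for every }1\text{-form }\alpha\text{ on }S.
\]
We orient the fibres so that positive forms restrict to positive volume forms.

If $\chi$ is positive, the bundle map $v\mapsto(\iota_v\chi)|_{\cV}$ sends $\cV$ isomorphically onto $\Lambda^{n-3}\cV^*$. Its kernel $\cH$ is therefore a complement of $\cV$ in $TU$.

\begin{definition}
A metric $g$ on $U$ is \textbf{adapted} to a positive form $\chi$ if $\cH$ is orthogonal to $\cV$, the restriction $df|_{\cH}$ is conformal, and $\chi|_{\cV}$ is the volume form of $g|_{\cV}$.
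\end{definition}

\begin{lemma}\label{lem:adapted}
Let $\chi$ be a positive form on $U$.
\begin{enumerate}
\item If $A\subset U$ is closed and $g_0$ is an adapted metric defined near $A$, then there is an adapted metric on $U$ that equals $g_0$ near $A$.
\item If $g$ is adapted, then $*_gf^*\alpha=f^*(*\alpha)\wedge\chi$ for every $1$-form $\alpha$ on $S$. If in addition $\chi$ is relatively closed, then $f$ is a harmonic morphism for $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
An adapted metric consists of a positive function, which is the conformal factor on $\cH$, and a metric on $\cV$ with volume form $\chi|_{\cV}$. Extend both from a neighbourhood of $A$ by a partition of unity. Then multiply the metric on $\cV$ by the unique positive function that restores its volume form. This function equals $1$ near $A$, which proves (i).

For (ii), choose an oriented orthonormal coframe in which $e^1+ie^2$ is a positive multiple of $f^*(dx+i\,dy)$ and $e^3,\dots,e^n$ vanish on $\cH$. The component of $\chi$ containing neither $e^1$ nor $e^2$ is $e^3\wedge\dots\wedge e^n$. By the definition of $\cH$, no component contains exactly one of $e^1$ and $e^2$. Hence
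\[
 *_ge^1=e^2\wedge\chi,\qquad *_ge^2=-e^1\wedge\chi,
\]
and the formula follows. If $u$ is a local harmonic function on $S$ and $\chi$ is relatively closed, then
\[
 d*_gd(u\circ f)=f^*(d*du)\wedge\chi-f^*(*du)\wedge d\chi=0.\qedhere
\]
\end{proof}

\subsection{Closed forms near the singular fibres}

For the rest of this section, $f\colon M\to S$ is a Lefschetz--Bott fibration of a closed manifold. A form on an open subset of $M$ is called positive if it is positive at every regular point of $f$ in that set.

\begin{lemma}\label{lem:model}
Every critical component $C$ has a neighbourhood carrying a smooth metric $g_C$ and an exact positive form $\chi_C$, such that $g_C$ is adapted to $\chi_C$ away from $C$.
\end{lemma}

\begin{proof}
A smooth retraction onto $C$, together with the map $z$ of \eqref{eq:model}, identifies a neighbourhood of $C$ with the product of $C$ and a ball in $\CC^r$. In particular, $C$ is orientable. Let $g_C$ be the product of any metric on $C$ with the Euclidean metric, and let $\omega$ be the standard K\"ahler form of $\CC^r$. Choose the sign of the volume form $\vol_C$ so that $\vol_C\wedge\,\omega^r$ agrees with the orientation of $M$. If $C$ is a point, this means $\vol_C=\pm1$. Set
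\[
 \chi_C:=\vol_C\wedge\frac{\omega^{r-1}}{(r-1)!}.
\]
This form is exact, because $\omega$ is exact and $r\geq2$.

At a point with $z\neq0$, choose an orthonormal coframe of $\CC^r$ such that $\omega=\sum_je^{2j-1}\wedge e^{2j}$ and $e^1+ie^2$ is a positive multiple of $d(w\circ f)$. Then
\[
 \chi_C=\vol_C\wedge\, e^3\wedge\dots\wedge e^{2r}+e^1\wedge e^2\wedge(\cdots).
\]
So $\chi_C$ is positive, $\cH$ is the orthogonal complement of $\cV$, and $\chi_C|_{\cV}$ is the induced volume form. Finally, $df|_{\cH}$ is conformal by the choice of $e^1+ie^2$.
\end{proof}

\begin{lemma}\label{lem:singular-fibre}
Let $b$ be a critical value. For every sufficiently small disc $D$ around $b$ and every sufficiently large $c>0$, there is a closed positive form $\chi_b$ on $f^{-1}(D)$ with the following properties. It equals $\chi_C$ near each critical component $C\subset f^{-1}(b)$, and its integral over each regular fibre is $c$.
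\end{lemma}

\begin{proof}
Let $K$ be the critical set in $f^{-1}(b)$, and put $F^\circ=f^{-1}(b)\setminus K$. This is a non-empty oriented manifold of dimension $n-2$. By Lemma~\ref{lem:model} and a cutoff, there is a form $\eta\in\Omega^{n-3}(M)$ with $d\eta=\chi_C$ near each $C\subset K$. Choose a positive volume form $\sigma$ on $F^\circ$ that agrees with $d\eta|_{F^\circ}$ near $K$. The difference $\sigma-d\eta|_{F^\circ}$ is then supported in a non-empty, relatively compact open set $A\subset F^\circ$.

The map $f$ is a submersion along $\overline A$. For small $D$, we thus obtain an open embedding $A\times D\to f^{-1}(D)$ that commutes with the projections to $D$, is the inclusion on $A\times\{b\}$, and misses a neighbourhood of $K$. Pull $\sigma-d\eta|_{F^\circ}$ back to $A\times D$ and extend it by zero. The resulting form $\tau$ on $f^{-1}(D)$ is closed, since it comes from a top-degree form on $A$.

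The closed form $d\eta+\tau$ agrees with the forms $\chi_C$ on an open neighbourhood $N$ of $K$, so it is positive there. It restricts to $\sigma$ on $F^\circ$, so it is also positive near the compact set $f^{-1}(b)\setminus N$. Since $f$ is proper, it is positive on $f^{-1}(D)$ once $D$ is small.

We may assume that $b$ is the only critical value in $D$. By Stokes' theorem, the integral of a closed form over the fibres is constant on $D\setminus\{b\}$. Adding the pull-back of a non-negative, compactly supported top-degree form on $A$ raises this constant to any larger value and preserves the other properties.
\end{proof}

\subsection{Patching over the base}

\begin{proposition}\label{prop:global-form}
There is a positive, relatively closed form $\chi$ on $M$ that equals $\chi_C$ near each critical component $C$.
\end{proposition}

\begin{proof}
Cover $S$ by finitely many open discs $U_i$ of two kinds. Those of the first kind are pairwise disjoint discs around the critical values, as in Lemma~\ref{lem:singular-fibre}. Those of the second kind have no critical value in their closure.

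Fix one large number $c$. Over a disc of the first kind, let $\chi_i$ be the form given by Lemma~\ref{lem:singular-fibre}. Over a disc of the second kind, choose a trivialization $f^{-1}(U_i)\cong U_i\times F$ and let $\chi_i$ be the pull-back of a positive volume form on $F$ with integral $c$. Every $\chi_i$ is closed and positive.

If $i\neq j$ and $U_i\cap U_j\ne\emptyset$, then one of the two discs is of the second kind, so $f$ is trivial over $U_i\cap U_j$. The form $\chi_i-\chi_j$ has integral zero on each fibre there. The fibres are connected, so it is exact on each of them. Apply $d^*G$ fibrewise, where $G$ is the Green operator of a fixed metric on $F$. This gives a smooth $(n-3)$-form $\gamma_{ij}$ on $f^{-1}(U_i\cap U_j)$ such that
\begin{equation}\label{eq:primitive}
 (\chi_i-\chi_j-d\gamma_{ij})|_{\cV}=0.
\end{equation}

Let $\rho_i$ be the pull-back to $M$ of a partition of unity subordinate to the cover, and define
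\[
 \chi:=\sum_i\rho_i\chi_i+\sum_{i\neq j}\rho_j\,d\rho_i\wedge\gamma_{ij}.
\]
The second sum vanishes on the fibres, so $\chi$ is positive. Near a singular fibre one $\rho_i$ is identically $1$, so $\chi=\chi_i$ there. Using $\sum_i\rho_i=1$ and $\sum_id\rho_i=0$, we find
\[
 d\chi=\sum_{i\neq j}\rho_j\,d\rho_i\wedge(\chi_i-\chi_j-d\gamma_{ij})
 +\sum_{i\neq j}d\rho_j\wedge d\rho_i\wedge\gamma_{ij}.
\]
Now take the wedge product with $f^*\alpha$. The second sum disappears because $S$ has dimension two. In the first sum, $f^*\alpha\wedge d\rho_i$ is a multiple of $f^*\Omega$, so each term vanishes by \eqref{eq:primitive}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realization}]
Let $\chi$ be given by Proposition~\ref{prop:global-form}. By Lemmas~\ref{lem:adapted}(i) and~\ref{lem:model}, the set of regular points carries an adapted metric $g$ that equals $g_C$ near each critical component $C$. Hence $g$ extends to a smooth metric on $M$. Let $u$ be a local harmonic function on $S$. By Lemma~\ref{lem:adapted}(ii), the Laplacian of the smooth function $u\circ f$ vanishes at all regular points. These are dense, so it vanishes everywhere.
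\end{proof}

\section{Spinning and fibrations of spheres}
\label{sec:spheres}

In this section we show that two cut-and-paste operations preserve the existence of Lefschetz--Bott fibrations. The first raises the dimension by one, and the second changes the smooth structure. Together they prove Theorem~\ref{thm:spheres}.

\subsection{Surgery on a circle in a fibre}

\begin{proposition}\label{prop:spin}
Let $f_0\colon Y\to S$ be a Lefschetz--Bott fibration of a closed manifold of dimension $n-1\geq3$, and let $y$ be a regular point. For a suitable framing, surgery on $S^1\times\{y\}\subset S^1\times Y$ produces a manifold $M$ with a Lefschetz--Bott fibration over $S$. If $Y=S^{n-1}$, then $M$ is diffeomorphic to $S^n$.
\end{proposition}

\begin{proof}
Choose a holomorphic coordinate $w$ on a small disc around $f_0(y)$. After rescaling $w$, there is a chart centred at $y$ onto the open ball of radius $2$ in $\CC\times\RR^{n-3}$, with coordinates $(u,v)$, in which $w\circ f_0=u$. Let $S^{n-2}$ be the unit sphere of $\CC\times\RR^{n-3}$. Define
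\[
 M:=\bigl(S^1\times(Y\setminus\{y\})\bigr)\cup\bigl(\{x\in\CC:|x|<2\}\times S^{n-2}\bigr),
\]
where, for $x\neq0$, we identify
\begin{equation}\label{eq:spin-gluing}
 \bigl(x,(u,v)\bigr)\sim\bigl(x/|x|,\ (xu,|x|v)\bigr).
\end{equation}
This is a surgery on $S^1\times\{y\}$. On the first piece, let $f$ be the projection to $Y$ followed by $f_0$. By \eqref{eq:spin-gluing}, it extends smoothly to the second piece through the formula
\[
 w\circ f=xu.
\]

On the first piece, the critical components are the products $S^1\times C$, where $C$ is a critical component of $f_0$. They inherit the model \eqref{eq:model}. At a point with $x=0$ we have $d(xu)=u\,dx$. The only new critical points therefore form the sphere $\{x=u=0\}\cong S^{n-4}$. Near it, $(x,u)$ is a submersion to $\CC^2$, and
\[
 xu=\Bigl(\frac{x+u}{2}\Bigr)^2+\Bigl(\frac{x-u}{2i}\Bigr)^2 .
\]
Over a regular value $b$ outside the chosen disc, the fibre is $S^1\times f_0^{-1}(b)$, which is connected. Thus $f$ is a Lefschetz--Bott fibration.

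Suppose that $Y=S^{n-1}$. By the disc theorem, we may identify $Y$ with $\RR^{n-1}\cup\{\infty\}$ so that the chart is the identity on the closed unit ball. Then $M$ is the union of $S^1\times D^{n-1}$ and $D^2\times S^{n-2}$, where $D^{n-1}$ is the exterior of the unit ball. The gluing map is $(x,(u,v))\mapsto(x,(xu,v))$. The same formula defines a diffeomorphism of $S^1\times D^{n-1}$, so we may replace the gluing map by the identity. The result is $\partial(D^2\times D^{n-1})=S^n$.
\end{proof}

For the Hopf map of $S^3$, this gives a torus fibration of $S^4$ with two critical points, of the kind found by Matsumoto \cite{Mat82}.

\subsection{Changing the smooth structure}

Write $\operatorname{Diff}_\partial(D^d)$ for the group of diffeomorphisms that are the identity near the boundary. We use two classical facts. First, every homotopy sphere of dimension $n\geq7$ is the twisted sphere associated with some element of $\operatorname{Diff}_\partial(D^{n-1})$ \cite[\S9]{Mil65}. Second, Cerf's pseudo-isotopy theorem \cite{Cer70} implies that the natural map
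\begin{equation}\label{eq:cerf}
 \pi_1\operatorname{Diff}_\partial(D^{d})\longrightarrow\pi_0\operatorname{Diff}_\partial([0,1]\times D^{d})
\end{equation}
is surjective for $d\geq5$.

\begin{proposition}\label{prop:exotic}
Let $f\colon M\to S$ be a Lefschetz--Bott fibration of a closed manifold of dimension $n\geq7$. Then $M\#\Sigma$ has a Lefschetz--Bott fibration over $S$ for every homotopy $n$-sphere $\Sigma$.
\end{proposition}

\begin{proof}
Choose a closed disc $D\subset S$ of regular values, and trivialize $f$ over a neighbourhood of it, with fibre $F$. Choose an arc $J\subset\partial D$ and a disc $D^{n-2}\subset F$. The manifold $M\#\Sigma$ is obtained by cutting $M$ along $\partial D\times F$ and regluing by a diffeomorphism $\psi$ supported in $J\times D^{n-2}$. By \eqref{eq:cerf}, we may isotope $\psi$ so that it commutes with the projection to $J$. Using radial collars on both sides, the map $f$ then descends to a smooth map on the reglued manifold. Its fibres and its critical set are unchanged.
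\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
For $n=2$, take the identity. The Hopf map $S^3\to\CP^1$ is a Lefschetz--Bott fibration without critical points. By Proposition~\ref{prop:spin} and induction, $S^n$ has a Lefschetz--Bott fibration over $\CP^1$ for every $n\geq3$. Homotopy spheres of dimension $5$ or $6$ are standard \cite[\S9]{Mil65}, and Proposition~\ref{prop:exotic} covers those of dimension at least $7$. Theorem~\ref{thm:realization} supplies the metrics.
\end{proof}

\section{A fibration of the six-dimensional ball}
\label{sec:ball}

This section constructs the model used in Theorem~\ref{thm:books}. It has a single singular fibre, and a circle action trivializes the monodromy around that fibre. We begin with the boundary condition that allows the model to be glued.

\subsection{Transversality to the boundary}

\begin{definition}
A Lefschetz--Bott fibration $\varphi\colon V\to S$ is \textbf{transverse to the boundary} if the following two conditions hold. At each regular point of $\varphi$ in $\partial V$, the map $\varphi|_{\partial V}$ is a submersion. For each critical component $C$, the map $z|_{\partial V}$ is a submersion along $C\cap\partial V$.
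\end{definition}

\begin{lemma}\label{lem:collar}
If $\varphi$ is transverse to the boundary, then $\partial V$ has a collar on which $\varphi$ is independent of the collar parameter. Near each critical component, the same is true of $z$.
\end{lemma}

\begin{proof}
Near each boundary point there is an inward-pointing vector field in $\ker d\varphi$. Near a point of $C\cap\partial V$ it can be taken in $\ker dz$, which is contained in $\ker d\varphi$. Patch these fields by a partition of unity, using only fields of the second kind near $C$. The flow of the resulting field gives the collar.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{prop:ball}
There is a Lefschetz--Bott fibration $\varphi\colon D^6\to\CP^1$ that is transverse to the boundary. Its regular fibres are diffeomorphic to $S^1\times D^3$, and its critical set is a single $2$-disc.
\end{proposition}

\begin{proof}
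We construct the map on a compact manifold $V$ and then identify $V$ with the ball.

\step{The singular piece}
Let $S^3$ be the unit sphere of $\CC^2$, and put
\[
 W:=(S^3\times\CC^2)/S^1,\qquad (a,b,u,\zeta)\sim(ta,tb,t^{-1}u,t^{-1}\zeta)\quad\text{for }|t|=1.
\]
The map $\varpi[a,b,u,\zeta]=[a:b]$ makes $W$ a complex vector bundle of rank two over $\CP^1$. Define a function and a circle action on $W$ by
\[
 p[a,b,u,\zeta]:=au,\qquad
 \lambda\cdot[a,b,u,\zeta]:=[\lambda a,b,u,\lambda^{-1}\zeta].
\]
They satisfy $p(\lambda\cdot m)=\lambda\,p(m)$ for $m\in W$. We use two charts. In chart I we normalize $b>0$, and in chart II we normalize $a>0$. This gives
\begin{equation}\label{eq:charts}
\begin{aligned}
 \text{I:}\quad& p=au, &\qquad \lambda\cdot(a,u,\zeta)&=(\lambda a,u,\lambda^{-1}\zeta),\\
 \text{II:}\quad& p=u\sqrt{1-|b|^2}, & \lambda\cdot(b,u,\zeta)&=(\lambda^{-1}b,\lambda u,\zeta).
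\end{aligned}
\end{equation}
The critical set of $p$ is $\{a=u=0\}$. There $p$ has the form \eqref{eq:model}, with $z$ a linear function of $(a,u)$.

Choose a smooth function $\kappa\colon[0,\infty)\to[0,\infty)$ such that $\kappa=0$ on $[0,\frac12]$, $\kappa'>0$ on $(\frac12,\infty)$, and $\kappa(1)=1$. Put $\varepsilon=\frac14$ and $\Delta=\{c\in\CC:|c|\leq\varepsilon\}$, and set
\[
 X_0:=\bigl\{\,|p|\leq\varepsilon,\ \ |\zeta|^2+\kappa(|u|)\leq1\,\bigr\}.
\]
Let $\partial_vX_0$ be the face on which $|\zeta|^2+\kappa(|u|)=1$.

The map $p$ is transverse to this face. Where $\zeta\neq0$, the radial field in $\zeta$ is transverse to $\partial_vX_0$ and annihilates $a$ and $u$. Where $\zeta=0$, we have $|u|=1$ and $|a|\leq\varepsilon$, so the point lies in chart I. There the flow $(a,u)\mapsto(e^{-s}a,e^su)$ is transverse to $\partial_vX_0$ and preserves $p$.

The fibre $G_0$ over $\varepsilon$ lies in chart II, and
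\[
 G_0\cong\Bigl\{(b,\zeta):\ |\zeta|^2+\kappa\bigl(\varepsilon/\sqrt{1-|b|^2}\bigr)\leq1\Bigr\}.
\]
This region of $\CC^2$ is star-shaped and its boundary is transverse to the radial field, so $G_0$ is a $4$-ball. Scaling $(u,\zeta)$ deformation retracts $X_0$ onto the zero section. Hence $\varpi\colon X_0\to\CP^1$ is a homotopy equivalence.

\step{An equivariant handle}
Let $D^3$ be a small closed ball around the origin of $\RR\times\CC$, with coordinates $(s,\xi)$. Put $\varrho(\xi)=\kappa^{-1}(1-|\xi|^2)$. Define embeddings $e_0,e_1\colon\Delta\times D^3\to\partial_vX_0$ by
\begin{align*}
 e_0(c,s,\xi)&:\quad (a,u,\zeta)=\Bigl(\frac{c}{\varrho(\xi)e^{is}},\ \varrho(\xi)e^{is},\ \xi\Bigr)&&\text{in chart I},\\
 e_1(c,s,\xi)&:\quad (b,u,\zeta)=\Bigl(\xi,\ \frac{c}{\sqrt{1-|\xi|^2}},\ e^{is}\Bigr)&&\text{in chart II}.
\end{align*}
Their images are disjoint from each other and from the critical set. By \eqref{eq:charts}, both satisfy
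\begin{equation}\label{eq:feet}
 p\circ e_j(c,s,\xi)=c,\qquad
 \lambda\cdot e_j(c,s,\xi)=e_j(\lambda c,s,\lambda^{-1}\xi).
\end{equation}
Attach $\Delta\times[0,1]\times D^3$ to $X_0$, gluing $\Delta\times\{j\}\times D^3$ by $e_j$. If necessary, replace $s$ by $-s$ in $e_1$ so that the result is orientable. By \eqref{eq:feet}, the function $p$ and the circle action extend over the handle.

It remains to round the new corners. Near the feet, take a collar of $\partial_vX_0$ generated by a field in $\ker dp$, made invariant by averaging over the circle. Round the corners with a profile that depends only on $s^2+|\xi|^2$ and the collar parameter. We obtain a map $p\colon X\to\Delta$ that is equivariant and transverse to the vertical boundary. Its fibre over $\varepsilon$ is a $4$-ball with one orientable $1$-handle. We denote this fibre by $G$ and fix an identification $G=S^1\times D^3$.

\step{Closing up}
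Put $N=p^{-1}(\partial\Delta)$. The map $(\lambda,m)\mapsto\lambda\cdot m$ identifies $S^1\times G$ with $N$. Let $\Delta'\subset\CP^1=\CC\cup\{\infty\}$ be the closed disc complementary to $\Delta$. Define
\[
 V:=X\cup_N(\Delta'\times G),
\]
where the gluing map $\partial\Delta'\times G\to N$ is
\begin{equation}\label{eq:clutch}
 \bigl(\varepsilon\lambda,(\tau,y)\bigr)\longmapsto\lambda\cdot(\lambda\tau,y),\qquad(\tau,y)\in S^1\times D^3.
\end{equation}
This is an isomorphism of bundles over $\partial\Delta$. Using collars that lift radial collars of $\partial\Delta$, the map $p$ and the projection to $\Delta'$ combine into a Lefschetz--Bott fibration $\varphi\colon V\to\CP^1$ that is transverse to the boundary. Its regular fibre is $G$, and its critical set is the disc $\{a=u=0,\ |\zeta|\leq1\}$.

\step{Homology}
Up to homotopy, $X$ is $X_0$ with an arc attached, so $X\simeq S^2\vee S^1$. Let $\gamma$ be the class of the $S^1$-factor of $G$, and let $o\in H_1(N)$ be the class of an orbit of the circle action. The class $\gamma$ generates $H_1(X)$. The class $o$ vanishes in $H_1(X)$, since the orbit of $e_0(\varepsilon,0,0)$ bounds the disc $e_0(\Delta\times\{0\})$. By \eqref{eq:clutch}, the circle $\partial\Delta'\times\{\mathrm{pt}\}$ represents $\pm(o+\gamma)$. The map
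\[
 H_1(N)\longrightarrow H_1(X)\oplus H_1(\Delta'\times G)
\]
therefore sends the basis $\gamma$, $o+\gamma$ to $(\gamma,\gamma)$, $(\gamma,0)$. It is an isomorphism.

We claim that $H_2(N)\to H_2(X)$ is an isomorphism too. Join $e_1(\varepsilon,0,0)$ to $e_0(\varepsilon,0,0)$ by the following path $\gamma_0$ in $G_0$, written in the coordinates $(b,\zeta)$. First move $\zeta$ from $1$ to $0$ with $b=0$. Then move $b$ along the real axis from $0$ to $\sqrt{1-\varepsilon^2}$ with $\zeta=0$. The union of $\gamma_0$ and the core of the handle represents $\pm\gamma$, so the torus $T$ swept out by this loop under the circle action generates $H_2(N)\cong\ZZ$. The solid cylinder $\Delta\times[0,1]\times\{0\}$ shows that $T$ is homologous in $X$ to the sphere
\[
 Z=e_0(\Delta\times\{0\})\cup(S^1\cdot\gamma_0)\cup e_1(\Delta\times\{0\})\subset X_0.
\]
On the last two pieces of $Z$ we have $|a|\geq\varepsilon$. On the first, $\varpi\circ e_0(c,0,0)=[c:\sqrt{1-|c|^2}]$. A point of $\CP^1$ with $|a|<\varepsilon$ thus has exactly one preimage in $Z$, and this preimage is a regular point of $\varpi|_Z$. Hence $\varpi|_Z$ has degree $\pm1$, and $Z$ generates $H_2(X_0)\cong H_2(X)$. This proves the claim.

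The spaces $N$, $X$ and $\Delta'\times G$ are connected and have no homology above degree two, and $H_2(\Delta'\times G)=0$. By the Mayer--Vietoris sequence, $V$ has the homology of a point.

\step{Fundamental groups}
The complement of the singular fibre in $V$ is a bundle over $\CP^1\setminus\{0\}$ with fibre $G$. The corresponding complement in $\partial V$ is a bundle with fibre $\partial G=S^1\times S^2$. The singular fibre is the union of two submanifolds of codimensions two and four, both in $V$ and in $\partial V$, so every loop can be moved off it. Thus $V$ and $\partial V$ are connected, and both fundamental groups are generated by the loop $\gamma$, which we may place in $\partial G$.

In the abelian group $\pi_1(N\cap\partial V)=\pi_1(S^1\times\partial G)$, we have $\gamma=(o+\gamma)-o$. The loop $o+\gamma$ bounds a disc $\Delta'\times\{\mathrm{pt}\}$ in $\partial V$. The loop $o$ bounds the disc $\Delta\times\{\frac12\}\times\{(s,0)\}$ in $\partial V$, where $(s,0)\in\partial D^3$. Hence $\gamma$ is trivial in $\pi_1(\partial V)$, and both $V$ and $\partial V$ are simply connected.

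A compact simply connected manifold of dimension at least six, with simply connected boundary and the homology of a point, is diffeomorphic to a ball \cite[\S9, Proposition~A]{Mil65}. Therefore $V\cong D^6$.
\end{proof}

\section{Inserting the ball into closed manifolds}
\label{sec:insertion}

We now prove Theorem~\ref{thm:books} by pulling back the fibration of Proposition~\ref{prop:ball}. We then turn to the examples.

\subsection{The insertion theorem}

\begin{proof}[Proof of Theorem~\ref{thm:books}]
Define a continuous map $\Phi\colon M\to D^6$ as the second projection on $B\times D^6$ and as $\pi$ on $E$. Set $f=\varphi\circ\Phi$. This map is surjective because $\varphi|_{S^5}$ is. It is null-homotopic because it factors through $D^6$.

Give $D^6$ the collar of Lemma~\ref{lem:collar}, and give $E$ a collar on which $\pi$ is independent of the collar parameter. The diffeomorphism type of $M$ does not depend on the collars used in the gluing. With these choices, a neighbourhood of the common boundary is $B\times S^5\times(-1,1)$, and on it $f$ is the projection to $S^5$ followed by $\varphi|_{S^5}$. Thus $f$ is smooth.

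Near each point of $M$, the map $f$ is a submersion followed by either $\varphi$ or $\varphi|_{S^5}$. Let $C\subset D^6$ be the critical disc of $\varphi$. By transversality to the boundary, the critical set of $f$ is $\Phi^{-1}(C)$. For the same reason, $z\circ\Phi$ is a smooth submersion near this set, and it provides the model \eqref{eq:model}.

It remains to check that the regular fibres are connected. Each component of $B\times D^6$ has connected boundary, so $E$ is connected. Since $S^5$ is simply connected, the fibre of $\pi$ is connected as well. A regular fibre of $f$ has the form
\[
 (B\times G)\cup\pi^{-1}(\partial G),\qquad G\cong S^1\times D^3.
\]
The set $\pi^{-1}(\partial G)$ is connected, and it meets every component of $B\times G$. Hence $f$ is a Lefschetz--Bott fibration, and Theorem~\ref{thm:realization} gives the metric.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
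For (i), apply Theorem~\ref{thm:books} with $B=\partial Q$ and $E=Q\times S^5$.

For (ii), embed $K$ in $\RR^{n-5}$, which is possible because $n-5\geq2k+1$. Let $Q$ be a smooth regular neighbourhood of $K$, and put $M=\partial(Q\times D^6)$. The manifold $Q\times D^6$ is homotopy equivalent to $K$. It is built from its boundary by attaching handles of index at least $n+1-k$. So the map $M\to K$ is $(n-k)$-connected, and (i) applies.

For (iii), write each summand as $S^{a_i}\times S^{n-a_i}$ with $n-a_i\geq6$. This is possible under either hypothesis. Let $Q$ be a boundary connected sum of the manifolds $S^{a_i}\times D^{n-a_i-5}$. Then $Q\times D^6$ is a boundary connected sum of the manifolds $S^{a_i}\times D^{n-a_i+1}$, and its boundary is the given connected sum.
\end{proof}

Taking $Q$ to be a disc gives a second proof of Theorem~\ref{thm:spheres} for standard spheres of dimension at least five. The resulting maps have a much smaller critical set than those of Section~\ref{sec:spheres}.

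\begin{corollary}
For every $n\geq5$, some metric on $S^n$ admits a null-homotopic harmonic morphism onto $S^2$ whose critical set is diffeomorphic to $S^{n-4}$. Its regular fibres are minimal submanifolds diffeomorphic to $S^1\times S^{n-3}$.
\end{corollary}

\begin{proof}
Use the map constructed above on $S^n=\partial(D^{n-5}\times D^6)$. Its critical set is $\partial(D^{n-5}\times D^2)$, and its regular fibre is $\partial(D^{n-5}\times S^1\times D^3)$. The fibres are minimal by \cite{BE81}.
\end{proof}

In dimension four, Theorem~\ref{thm:realization} makes the known constructions of achiral Lefschetz fibrations available.

\begin{corollary}
For every closed simply connected smooth $4$-manifold $X$, the manifold $X\#(S^2\times S^2)$ has a metric admitting a surjective harmonic morphism onto $S^2$.
\end{corollary}

\begin{proof}
Etnyre and Fuller \cite{EF06} proved that $X\#(S^2\times S^2)$ has an achiral Lefschetz fibration over $S^2$. Its fibres are connected by \cite[Proposition~8.1.9]{GS99}. After a perturbation, its critical points lie in distinct fibres. Each of them has the form \eqref{eq:model} in an oriented smooth coordinate $w$ on the base. Choose a complex structure on $S^2$ for which these coordinates are holomorphic near the critical values. By uniformization, the base is then $\CP^1$, and Theorem~\ref{thm:realization} applies.
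\end{proof}

\end{document}
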